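\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
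\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{The Iterated Generalized Lasso for Arbitrary Measurements with Dithered Quantization and Adversarial Bit Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dithering allows the Generalized Lasso (G-Lasso) to recover a structured signal from one-bit measurements that are sub-gaussian rather than Gaussian. We show that dithering makes a model for the measurement vectors unnecessary altogether, even when an adversary who sees everything flips a fraction $\beta$ of the bits. For every measurement matrix, and every convex signal set that does not overload the quantizer, a sequence of G-Lasso programs recovers all signals at once. Its mean absolute error on the measurements is of order
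$$\Gamma(\beta)=\beta\,\frac{2^{\sqrt{2\log_2(1/\beta)}}}{\sqrt{2\log_2(1/\beta)}}=\beta^{1-o(1)},$$
plus a term that vanishes with the number $m$ of measurements. In this generality, exhaustive search attains order $\beta$ and the standard convex programs attain only $\sqrt\beta$. We then prove that $\Gamma(\beta)$ is optimal, up to an absolute constant, among all decoders that access the signal set by solving at most $e^{\sqrt m}$ convex programs over it. In the same model, the number of measurements that we use is optimal up to a logarithmic factor.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A basic task in high-dimensional signal processing is to estimate $\x_0\in\R^n$ from observations $v_i$ that approximate the linear measurements $\ab_i^T\x_0$, $i\in[m]$. The structure of $\x_0$ is expressed by a convex set $\Kc$ that contains it, such as an $\ell_1$-ball or a nuclear-norm ball. The default estimator is the Generalized Lasso (G-Lasso),
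\begin{equation}\label{eq:lasso}
\mathrm{GL}(v_1,\dots,v_m)\in\arg\min_{\x\in\Kc}\ \sum_{i=1}^m (v_i-\ab_i^T\x)^2 .
\end{equation}
In the coarsest acquisition systems, a random dither is added to each measurement and only the sign is kept:
\begin{equation}\label{eq:model}
q_i(\x):=\sign(\ab_i^T\x+\tau_i),\qquad \tau_i\ \text{iid}\ \mathrm{Unif}[-T,T].
\end{equation}
Thrampoulidis and Rawat \cite{TR} showed that the dither makes \eqref{eq:lasso}, with $v_i=Tq_i(\x_0)$, work for sub-gaussian vectors $\ab_i$. Without it, Plan and Vershynin \cite{PV} had needed Gaussian ones. The error bound in \cite{TR} decays like $m^{-1/2}$, up to logarithms. That paper asks for extensions to noise before and after quantization, to guarantees for all signals at once, and to other loss functions. Such extensions now exist for several random ensembles, each under its own hypotheses on the matrix (see Section~\ref{sec:RW}).

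We ask how much of this modelling is needed. Let the matrix $\A$ with rows $\ab_i^T$ be arbitrary, subject only to $\|\A\x\|_\infty\le T$ on $\Kc$. Let the decoder receive bits $\y$ that differ from $\q(\x_0)$ in an adversarially chosen fraction $\beta$ of the positions. The natural measure of error is the expected fraction of bits on which two signals disagree, which equals
\begin{equation}\label{eq:dist}
d(\x,\x'):=\frac{1}{2Tm}\|\A(\x-\x')\|_1 .
\end{equation}
Two observations frame the problem.
\begin{itemize}
\item \emph{Exhaustive search needs no model.} For large $m$, the point of $\Kc$ whose bits are closest to $\y$ has error $d\lesssim\beta$ (Proposition~\ref{pro:ham}). This is the best order possible, since two signals at distance $\beta/2$ can be made to produce the same bits. But the search is not tractable. With arbitrary thresholds, it is NP-hard to fit noticeably more than half of the bits even when almost all of them can be fitted \cite{GR}.

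\item \emph{The standard convex programs do need one.} Take $n=T=1$, $\Kc=[-1,1]$ and $x_0=0$. Let $\beta m$ rows equal $1$ and the others equal $\sqrt\beta$, and set the bits of the first group to $+1$. As $m\to\infty$, both the G-Lasso and the ReLU program of \cite{JMPS} converge to the minimizer of $\beta(1-x)^2+(1-\beta)\beta x^2$. That minimizer is $1/(2-\beta)$, so the error is at least $\sqrt\beta/4$.
\end{itemize}
This leaves the following question.

\emph{For an arbitrary measurement matrix and an arbitrary convex signal set, how close to exhaustive search can a tractable decoder come?}

\subsection{Contribution}

We answer the question up to an absolute constant, for decoders that use $\Kc$ through convex optimization. For $0<r\le1/2$ put
\begin{equation}\label{eq:Gamma}
\sigma(r):=\sqrt{2\log_2(1/r)},\qquad \Gamma(r):=r\,\frac{2^{\sigma(r)}}{\sigma(r)},\qquad \Gamma(0):=0 .
\end{equation}
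The ratio $\Gamma(\beta)/\beta$ grows more slowly than any power of $1/\beta$ and faster than any power of $\log(1/\beta)$. The statements below are informal; the formal ones are Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\paragraph{Recovery from arbitrary measurements} Fix an accuracy $\eps\ge\beta$. We solve \eqref{eq:lasso} $\eps^{-3-o(1)}$ times, recomputing the observations $v_i$ from the current estimate each time. With high probability over the dithers, for all $\x_0\in\Kc$ and all choices of the flips,
\begin{equation}\label{eq:informal}
d(\xh,\x_0)\lesssim\Gamma(\beta)+\eps,
\end{equation}
provided that $m\gtrsim\eps^{-2}\Hc$, where $\Hc$ is the metric entropy of $\A\Kc$ at relative scale of order $\eps$. In particular, every $\A$ and every $\Kc\subset\R^n$ admit the bound $d\lesssim\Gamma(\beta)+\sqrt{n\log m/m}$. No isotropy, tail, small-ball or restricted isometry condition is used.

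\paragraph{Optimality} Consider a decoder with unlimited computing power that learns about $\Kc$ only by adaptively solving up to $e^{\sqrt m}$ convex programs over it. There are instances on which every such decoder has error $d\gtrsim\Gamma(\beta)$, although exhaustive search attains $d\lesssim\beta$. There are others on which the requirement on $m$ cannot be relaxed by more than a logarithmic factor. Finally, such a decoder cannot improve on $\sqrt\beta$ unless it uses the values of the dithers.

The lower bounds are unconditional, but they concern general convex sets. They do not exclude a better algorithm for a particular, explicitly given $\Kc$. We have made no attempt to optimize constants.

\subsection{Proof sketch}

\paragraph{A key inequality} Rescale so that the measurements and the thresholds lie in $[-\frac14,\frac14]$. Call a bit \emph{violated} if the current estimate lies on the wrong side of its threshold. Our algorithm pushes the estimate toward each violated threshold with a force $k(r)$, where $r$ is the distance to that threshold. We study the correlation between these forces and the error vector $\ub$.

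An unflipped violated bit always pushes toward the truth. Since the thresholds are uniform, row $i$ contributes a multiple of $|u_i|\int_0^{|u_i|}k$ on average. A flip lowers the correlation by at most $|u_i|k(r)\le1+(|u_i|k(r)-1)_+$. The first terms add up to $\beta m$, and the second can arise on either side of the estimate. Up to fluctuations, the correlation is therefore at least
\begin{equation}\label{eq:G}
2\sum_{i}|u_i|\,G(|u_i|)-\beta m,\qquad\text{where}\quad G(v):=\int_0^vk(r)\,dr-2\int_0^{1/2}\Big(k(r)-\frac1v\Big)_+dr .
\end{equation}
At a fixed point of the algorithm the correlation is nonpositive. So if $G\ge0$ everywhere and $G\gtrsim b$ on $[\eps,\frac12]$, the error is of order at most $\eps+\beta/b$.

\paragraph{Choice of the weights} The ReLU program corresponds to $k\equiv1$. It has $b=\eps$, which gives $\sqrt\beta$. We start instead from
\begin{equation}\label{eq:kappa}
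\kappa(r):=2^{(\sigma(r)-1)^2/2},
\end{equation}
for which $G$ vanishes identically. Mass near the origin is counted once in the first integral of \eqref{eq:G} and twice in the second. Deleting most of the mass of $\kappa$ on $[0,\eps]$ thus \emph{raises} $G$, to the order of $\int_0^\eps\kappa\asymp\sigma(\eps)2^{-\sigma(\eps)}$. This is the source of $\Gamma$.

\paragraph{Lower bound} A convex program can discover a hidden extreme point of $\Kc$ only through a linear functional that correlates with it. We draw the entries of such a point from about $\sigma(\beta)$ different scales. The correlation revealed at one scale is cancelled exactly by flipping bits of entries at larger scales. Those entries are rare, so few flips are needed. Afterwards, every entry has conditional mean zero given the data.

\begin{remark}[Literature]
Several of the ingredients are known. Penalizing only the violated bits is the approach of \cite{JMPS,CY}. Emphasizing small margins goes back to localization \cite{ABL}. Stationary points of a non-convex loss are analyzed in \cite{DKTZ}, and weights that decrease with the margin are used in \cite{CKST}. Hiding a point behind a ball is a standard device in oracle lower bounds \cite{BGKKLS}. Cancelling correlations with rare points of high leverage appears in lower bounds for surrogate losses \cite{DLS}. We have not seen the weight \eqref{eq:kappa}, the matching cancellation across scales, or the rate $\Gamma$ elsewhere.
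\end{remark}

\subsection{Related Work}\label{sec:RW}

Without dithering, non-Gaussian measurement vectors can fail to distinguish very different signals \cite{ALPV}. The use of a uniform dither to go beyond Gaussians is due to Xu and Jacques \cite{XJ}, who treat the uniform quantizer and restricted isometries, and to Dirksen and Mendelson \cite{DM}, who treat one-bit quantization.

The closest earlier results concern adversarial flips. Dirksen and Mendelson analyze Hamming distance minimization and a convex program for sub-gaussian and heavy-tailed rows \cite{DM}, and for partial circulant matrices \cite{DM2}. Jung, Maly, Palzer and Stollenwerk \cite{JMPS} analyze the ReLU program for sub-gaussian rows. Matsumoto and Mazumdar \cite{MM} analyze hard thresholding for undithered Gaussian rows. For sub-gaussian rows, the error in these works is nearly linear in $\beta$. Near-optimal rates in $m$ are also known for such rows \cite{JMPS,CY,CMY}, and we do not improve on them. All these guarantees rely on isotropy together with further properties of the ensemble. To our knowledge, no tractable decoder was known to improve on $\sqrt\beta$ for general matrices.

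In learning theory, the same problem is called agnostic learning of halfspaces. Constant-factor guarantees are known for log-concave distributions \cite{ABL,DKTZ,Zheng}, and an error polynomial in $\beta$ is known for the hypercube \cite{CKSV}. Under anti-concentration assumptions, convex surrogates give roughly $\sqrt\beta$ \cite{FCG}. Smoothed models \cite{CKKMS,KM} perturb the whole measurement vector and restrict its tails. In our setting only the threshold is random. Contextual search with corruptions \cite{PPS} also allows arbitrary vectors, but there the thresholds are chosen adaptively.

\subsection{Organization}
Section~\ref{sec:back} fixes the setting and the model of computation. Section~\ref{sec:upper} presents the algorithm and its guarantee, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:future} lists open problems. The proofs are in the appendices.

\section{Background}\label{sec:back}

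The letters $c,C$ denote positive absolute constants. We set $\sign(0)=1$ and write $\Ham(\y,\y')$ for the \emph{fraction} of positions in which two bit strings differ.

\subsection{Geometric notions}

The matrix $\A$ and the set $\Kc$ are fixed before the dithers are drawn. Our only hypothesis on them is that the quantizer is not overloaded.

\begin{assumption}[No overload]\label{ass}
The set $\Kc\subset\R^n$ is nonempty, compact and convex, and $\|\A\x\|_\infty\le T$ for all $\x\in\Kc$.
\end{assumption}

If only the signal is known to satisfy this bound, we add the constraints $|\ab_i^T\x|\le T$ to $\Kc$. For sub-gaussian rows, a range $T$ of the order chosen in \cite{TR} ensures the bound for a given signal with high probability.

\begin{defn}[Metric entropy]
For $\delta>0$, let $\Hc(\delta)$ be the natural logarithm of the smallest size of a set $\Kc'\subset\Kc$ such that every $\x\in\Kc$ has some $\x'\in\Kc'$ with $\|\A(\x-\x')\|_\infty\le\delta T$.
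\end{defn}

The next proposition is a routine variant of the tessellation estimates in \cite{DM}. We prove it in Appendix~\ref{app:aux}.

\begin{propo}[Hamming distance]\label{pro:ham}
Let Assumption~\ref{ass} hold and let $m\ge4\eps^{-1}\Hc(\eps)$. With probability at least $1-2e^{-\eps m/2}$, all $\x,\x'\in\Kc$ satisfy
$$\tfrac12d(\x,\x')-3\eps\le\Ham(\q(\x),\q(\x'))\le2d(\x,\x')+6\eps .$$
On this event, if $\x_0\in\Kc$ and $\Ham(\y,\q(\x_0))\le\beta$, every minimizer $\xh$ of $\Ham(\y,\q(\cdot))$ over $\Kc$ has $d(\xh,\x_0)\le4\beta+6\eps$.
\end{propo}

\subsection{Black-box decoders}

\begin{defn}[Black-box decoder]
A \emph{solver} for $\Kc$ takes a convex function $F:\R^n\to\R$ and returns a minimizer of $F$ over $\Kc$. A \emph{black-box decoder} is a possibly randomized procedure that receives $\A$, $T$, $\beta$, the dithers and the bits, makes adaptive queries to a solver, and outputs a vector in $\R^n$. Its computing power is unlimited, but it has no other access to $\Kc$.
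\end{defn}

One query can be a G-Lasso, a ReLU program, a projection or a linear optimization. Projections also decide membership and supply separating hyperplanes. The model therefore includes projected gradient, Frank--Wolfe, cutting-plane and iteratively reweighted methods.

\section{Recovery from arbitrary measurements}\label{sec:upper}

Fix $0<\eps\le2^{-50}$ and set
\begin{equation}\label{eq:par}
J:=\sigma(\eps)\ge10,\qquad b:=J2^{-J},\qquad P:=\frac{b}{4\eps},\qquad\Lambda:=\frac{b}{2\eps^2},\qquad N:=\Big\lceil\frac{1}{b\eps^3}\Big\rceil .
\end{equation}
Define a continuous weight $k:\R\to[0,\infty)$ as follows. It vanishes on $(-\infty,0]$. On $[0,\eps]$ it interpolates linearly between the points $(0,0)$, $(\eps/2,P)$ and $(\eps,\kappa(\eps))$. It equals $\kappa$ from \eqref{eq:kappa} on $[\eps,\frac12]$, and it is constant afterwards.

The \emph{iterated G-Lasso} starts at any $\x^0\in\Kc$. For $j=0,\dots,N-1$ it computes
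\begin{equation}\label{eq:alg}
\x^{j+1}:=\mathrm{GL}(v_1^j,\dots,v_m^j),\qquad
v_i^j:=\ab_i^T\x^j+\frac{4T}{\Lambda}\,y_i\,k\Big(-\frac{y_i(\ab_i^T\x^j+\tau_i)}{4T}\Big).
\end{equation}
It outputs $\xh:=\x^{j+1}$ for an index $j$ that minimizes $\|\A(\x^{j+1}-\x^j)\|_2$. The proof of its guarantee is in Appendix~\ref{app:upper}.

\begin{thm}[Error analysis: arbitrary measurements]\label{thm:upper}
Let $\A\in\R^{m\times n}$ and $\Kc$ satisfy Assumption~\ref{ass}, and let $0<\eps\le2^{-50}$. Suppose that
\begin{equation}\label{eq:m}
m\ge4\,\eps^{-2}\,\Hc(\eps/36).
\end{equation}
Then the following holds with probability at least $1-e^{-\eps^2m/2}$ over the dithers. For all $\x_0\in\Kc$, all $\beta\ge0$ and all $\y\in\{\pm1\}^m$ with $\Ham(\y,\q(\x_0))\le\beta$, the output of the iterated G-Lasso satisfies
$$d(\xh,\x_0)\le C\Big(\eps+\beta\,\frac{2^{\sigma(\eps)}}{\sigma(\eps)}\Big).$$
In particular, $d(\xh,\x_0)\le C(\eps+\Gamma(\beta))$ whenever $\beta\le\eps$.
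\end{thm}

\subsection{Remarks and Extensions}

\paragraph{Examples} Since $d\le1$ on $\Kc$, the bounds below are trivial when the required $\eps$ exceeds $2^{-50}$.
\begin{itemize}
\item \emph{Any signal set.} The set $\A\Kc/T$ lies in the unit ball of a normed space of dimension at most $n$. Hence $\Hc(\delta)\le n\log(3/\delta)$ for $\delta\le1$, and
$$d(\xh,\x_0)\lesssim\Gamma(\beta)+\sqrt{\frac{n\log m}{m}} .$$
\item \emph{Sparse recovery.} Let the entries of $\A$ lie in $[-1,1]$, and let $\Kc$ lie in the $\ell_1$-ball of radius $R\ge T$. Maurey's sampling argument gives $\Hc(\delta)\le C(R/\delta T)^2\log(2n)\log(2m)$; see \cite{Zhang}. Hence
$$d(\xh,\x_0)\lesssim\Gamma(\beta)+\Big(\frac{R^2\log(2n)\log(2m)}{T^2m}\Big)^{1/4}.$$
Suppose further that $\x_0$ is $s$-sparse with $\|\x_0\|_1=R$, so that $\w=\xh-\x_0$ obeys $\|\w\|_1\le2\sqrt s\|\w\|_2$. Suppose that $\|\A\w\|_2^2\ge\alpha m\|\w\|_2^2$ on this cone, as it is for suitably subsampled Hadamard matrices. Then $\|\A\w\|_2^2\le\|\A\w\|_1\|\w\|_1$ gives $\|\xh-\x_0\|_2\le4T\sqrt s\,d(\xh,\x_0)/\alpha$.
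\end{itemize}

\paragraph{On other norms} The theorem is nearly optimal for each individual pair $(\A,\Kc)$, in every norm. For a norm $\|\cdot\|$, let
$$\Omega(r):=\max\{\|\x-\x'\|:\ \x,\x'\in\Kc,\ d(\x,\x')\le r\}.$$
A pair attaining $\Omega(\beta/2)$ has at most $\beta m$ differing bits, except with probability $e^{-\beta m/6}$. Every decoder, tractable or not, then has worst-case error at least $\frac12\Omega(\beta/2)$. By convexity, $\Omega(\lambda r)\le\lambda\Omega(r)$ for $\lambda\ge1$. So if the theorem applies with $\eps=\Gamma(\beta)$, our error in this norm exceeds the best possible by a factor of at most $C\Gamma(\beta)/\beta=\beta^{-o(1)}$.

\paragraph{On the knowledge of $\beta$} Run the algorithm with the accuracies $\eps,2\eps,4\eps,\ldots$ up to $2^{-50}$, and keep the output whose bits are closest to $\y$. Condition \eqref{eq:m} holds for all these values. By Proposition~\ref{pro:ham}, the selected output is as good as the best one, up to a constant factor and an additive $C(\beta+\eps)$. This gives $d\le C(\eps+\Gamma(\beta))$ without knowledge of $\beta$.

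Now take any string $\y$ and let $\mathrm{opt}=\min_{\x\in\Kc}\Ham(\y,\q(\x))\le\frac12$. The same argument gives $\Ham(\y,\q(\xh))\le C(\eps+\Gamma(\mathrm{opt}))$. Random thresholds alone thus make Hamming distance minimization approximable.

\paragraph{On noise before quantization} Suppose that an arbitrary vector $\boldsymbol\nu$, independent of the dithers, is added to $\A\x_0$. Bit $i$ then changes with probability at most $|\nu_i|/2T$. Such noise is covered by adding a term of order $\eps+\|\boldsymbol\nu\|_1/Tm$ to $\beta$.

\section{Limits of black-box decoding}\label{sec:lower}

An \emph{instance} consists of a set $\Kc$ satisfying Assumption~\ref{ass}, a solver for it, a signal $\x_0\in\Kc$ and bits $\y$. Our instances are random, with $\Kc$ and the solver independent of the dithers. The decoder may know their distribution. The following theorem is proved in Appendix~\ref{app:lower}.

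\begin{thm}[Lower bounds]\label{thm:lower}
There are absolute constants $c,C,\beta_0>0$ such that the following holds for every $0<\beta\le\beta_0$ and infinitely many $m$, with $n=m$, $\A=\mathbf I_m$ and $T=1$. For each statement below there is a random instance such that, for every black-box decoder making at most $e^{\sqrt m}$ queries, with probability at least $0.99$ we have $\Ham(\y,\q(\x_0))\le\beta$ and the stated bound on the error.
\begin{enumerate}
\item[(a)] $d(\xh,\x_0)\ge c\,\Gamma(\beta)$. Here $\Hc(\beta^2)\le m^{3/4}$, and $\x_0$ is independent of the dithers.
\item[(b)] $d(\xh,\x_0)\ge c\sqrt\beta$. Here $\Hc(\delta)\le\beta m\log(C/\delta)$ for all $\delta\in[\beta^2,1]$.
\item[(c)] $d(\xh,\x_0)\ge c\sqrt\beta$, if the decoder is not given the dithers. Here $\Hc(\beta^2)\le m^{3/4}$.
\end{enumerate}
\end{thm}

\subsection{Remarks}

\paragraph{On the dependence on $\beta$} On the instances of part (a), exhaustive search has error $O(\beta)$ and Theorem~\ref{thm:upper} gives $O(\Gamma(\beta))$. So the optimal error of black-box decoding is $\Theta(\Gamma(\beta))$. It is the same whether the decoder may solve $\beta^{-4}$ least-squares problems or $e^{\sqrt m}$ arbitrary convex programs.

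\paragraph{On the number of measurements} In part (b), take $\eps$ to be a small multiple of $\sqrt\beta$, so that $\Gamma(\beta)=o(\eps)$. Then \eqref{eq:m} holds up to a factor $O(\log(1/\eps))$, and yet the conclusion of Theorem~\ref{thm:upper} fails for every such decoder. Exhaustive search has error $O(\beta\log(1/\beta))$ on the same instances. Hence the rate $m^{-1/2}$ is, up to logarithms, the right one for robust black-box decoding with arbitrary matrices. The signal in part (b) depends on the dithers, as a uniform guarantee allows.

\paragraph{On the dither values} The estimator of \cite{TR} never uses the realized dithers, while \eqref{eq:alg} does. Part (c) shows that this is necessary for any improvement on $\sqrt\beta$.

\paragraph{On the choice of the matrix} Theorem~\ref{thm:lower} transfers to every $\A$ with linearly independent rows, by applying a right inverse of $\A$ to $\Kc$.

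\section{Future work}\label{sec:future}

The main open question concerns explicit sets, such as a polytope given by its inequalities. Can a polynomial-time decoder attain error $O(\beta)$ for every matrix, or is the gap $\Gamma(\beta)/\beta$ also forced by a standard hardness assumption? We would also like to know the optimal trade-off between the error and the number of convex programs when that number is small. Other natural extensions are to multi-bit quantizers and to adversaries that alter the measurement vectors.

\appendices

\section{Proofs for Section \ref{sec:upper}}\label{app:upper}

We work with $\z=\A\x/4T$ and $t_i=-\tau_i/4T$. The set $\Zc:=\A\Kc/4T$ is a compact convex subset of $[-\frac14,\frac14]^m$. The thresholds $t_i$ are independent, with density $2$ on $[-\frac14,\frac14]$. In these units $q_i(\x)=\sign(z_i-t_i)$ and $d(\x,\x')=\frac2m\|\z-\z'\|_1$. Define $\g(\z)$ by
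$$g_i(\z):=y_i\,k\big(y_i(t_i-z_i)\big).$$
Then \eqref{eq:alg} says that $\z^{j+1}$ is the Euclidean projection of $\z^j+\g(\z^j)/\Lambda$ onto $\Zc$.

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\z^*$ and $\widehat\z$ correspond to $\x_0$ and $\xh$. Put $\ub=\z^*-\widehat\z$ and $D=\|\ub\|_1/m$. On the event of Lemma~\ref{lem:LB} below, that lemma and Lemma~\ref{lem:UB} give
$$\frac{b}{16}D-44b\eps-\beta\ \le\ \frac1m\langle\g(\widehat\z),\ub\rangle\ \le\ 2b\sqrt{\eps D}\ \le\ \frac{b}{32}D+32b\eps .$$
Hence $d(\xh,\x_0)=2D\le64(76\eps+\beta/b)$, and $1/b=2^{\sigma(\eps)}/\sigma(\eps)$. The last claim of the theorem follows because $2^\sigma/\sigma$ increases for $\sigma\ge10$. \hfill$\square$

\subsection{The weight function}

\begin{lem}[Properties of $k$]\label{lem:k}
The function $k$ is $\Lambda$-Lipschitz. It is nondecreasing up to its maximum $P$ and nonincreasing afterwards. Moreover,
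$$rk(r)\le1\ \text{ on }[0,\tfrac12],\qquad\int_0^{1/2}k\le2,\qquad\int_0^{1/2}k^2\le5Pb,$$
and the function $G$ in \eqref{eq:G} satisfies $G(v)\ge b/8$ for $\eps\le v\le\frac12$.
\end{lem}

\begin{proof}
Write $r=2^{-\sigma^2/2}$, so that $\sigma\ge\sqrt2$ for $r\le\frac12$. On this range $\kappa$ decreases in $r$, and
$$r\kappa(r)=\sqrt2\,2^{-\sigma}\le1,\qquad|\kappa'(r)|=\frac{\sigma-1}{\sigma}\,\frac{\kappa(r)}{r}.$$
Let $\gamma=1/\ln2$. The substitution $dr=-r\sigma\ln2\,d\sigma$ gives
\begin{equation}\label{eq:psi}
\psi(r):=\int_0^r\kappa=\sqrt2\,2^{-\sigma}(\sigma+\gamma).
\end{equation}
Since $J\ge10$, we have $\kappa(\eps)=\sqrt2\,b/(J\eps)\le P$ and
$$B:=\int_0^\eps k=\frac b8+\frac{\sqrt2\,b}{4J}\in\Big[\frac b8,\frac b6\Big].$$
The shape of $k$ and the Lipschitz constant $2P/\eps=\Lambda$ follow. So do the bounds $rk(r)\le1$, because $\eps P=b/4$, and $\int_0^{1/2}k\le B+\psi(\frac12)\le2$. On $[\eps,\frac12]$, the function $r\kappa(r)^2=2\cdot2^{\sigma^2/2-2\sigma}$ is largest at $\sigma=J$. Therefore
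$$\int_0^{1/2}k^2\le PB+\frac{2\cdot4^{-J}}{\eps}\ln\frac1\eps\le\frac{Pb}6+\frac{b^2}{\eps}\le5Pb .$$

Now fix $v\in[\eps,\frac12]$ and let $\sigma=\sigma(v)\le J$. Define $s$ by $\sigma(s)=\sigma+1$. Then $\kappa(s)=1/v$, and \eqref{eq:psi} yields the identity
\begin{equation}\label{eq:identity}
\int_0^{1/2}\Big(\kappa-\frac1v\Big)_+=\psi(s)-s\kappa(s)=\sqrt2\,2^{-\sigma-1}(\sigma+\gamma)=\frac{\psi(v)}2 .
\end{equation}
We also have $\int_0^vk=B+\psi(v)-\psi(\eps)$ and $\int_0^\eps(k-1/v)_+\le B$. There are three cases.

\emph{Case $\sigma\le J-1$.} Here $s\ge\eps$, so \eqref{eq:identity} gives
$$\int_\eps^{1/2}\Big(k-\frac1v\Big)_+=\frac{\psi(v)}2-\psi(\eps)+\frac\eps v,\qquad\text{with}\quad\frac\eps v\le\eps\kappa(\eps)=\sqrt2\,2^{-J}.$$
Hence $G(v)\ge\psi(\eps)-2\sqrt2\,2^{-J}-B=\sqrt2\,2^{-J}(J+\gamma-2)-B\ge b$.

\emph{Case $J-1<\sigma<J-\frac12$.} Here $s<\eps$, so $k\le1/v$ on $[\eps,\frac12]$. Hence
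$$G(v)\ge\psi(v)-\psi(\eps)-B\ge\sqrt2\,2^{-J}\big[\sqrt2(J-\tfrac12+\gamma)-(J+\gamma)\big]-B\ge0.4\sqrt2\,b-\frac b6\ge\frac b8 .$$

\emph{Case $J-\frac12\le\sigma\le J$.} Here $v\le\eps2^{J/2}$, so $vP\le J2^{-J/2}/4\le1$. The second integral in $G$ vanishes, and $G(v)\ge B\ge b/8$.
\end{proof}

\subsection{Lower bound}

\begin{lem}[Correlation with the error]\label{lem:LB}
Assume \eqref{eq:m}. With probability at least $1-e^{-\eps^2m/2}$, the following holds for all $\z,\z^*\in\Zc$, all $\beta\ge0$, and all $\y$ that differ from $(\sign(z_i^*-t_i))_{i}$ in at most $\beta m$ positions:
$$\langle\g(\z),\z^*-\z\rangle\ge\frac b{16}\|\z^*-\z\|_1-44b\eps m-\beta m .$$
\end{lem}

\begin{proof}
\emph{Step 1: removing the adversary.} For $t,z,z^*\in[-\frac14,\frac14]$, put $\phi=|z^*-z|\,k(|t-z|)$. Let $\chi$ be the indicator that $t$ lies strictly between $z$ and $z^*$, and define
$$f(t;z,z^*):=\phi\chi-(\phi-1)_+ .$$
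Let $u_i=z_i^*-z_i$. If bit $i$ is not flipped, then $g_i(\z)$ is zero or has the sign of $u_i$, and $g_i(\z)u_i\ge\phi\chi$. If it is flipped, then $g_i(\z)u_i=0$ when $\chi=1$, and $g_i(\z)u_i\ge-\phi$ when $\chi=0$. In both flipped cases $g_i(\z)u_i\ge\phi\chi-\phi\ge f-1$. Thus
\begin{equation}\label{eq:noadv}
\langle\g(\z),\z^*-\z\rangle\ge\sum_{i=1}^mf(t_i;z_i,z_i^*)-\beta m .
\end{equation}
The right side no longer involves $\y$. Since $rk(r)\le1$, the function $f$ vanishes when $|t-z|\ge|z^*-z|$.

\emph{Step 2: discretization.} Let $\delta=\eps/144$. The set $\Zc$ has a $\delta$-net in the $\ell_\infty$-norm, with points in $\Zc$, of size $e^{\Hc(\eps/36)}$. Fix net points $\bar\z,\bar\z^*$ and a coordinate, whose index we suppress. Put $v=|\bar z^*-\bar z|$. We construct a function $\underline f(t)$ that bounds $f(t;z,z^*)$ from below whenever $|z-\bar z|\le\delta$ and $|z^*-\bar z^*|\le\delta$.

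If $v<\eps$, then $\phi\le2\eps P\le1$. So $f\ge0$, and we take $\underline f=0$.

Let $v\ge\eps$, and write $\bar f,\bar\phi,\bar\chi$ for the values at $(\bar z,\bar z^*)$. Define
$$\omega(t):=\sup_{|h|\le\delta}\big|k(|t-\bar z+h|)-k(|t-\bar z|)\big| .$$
The function $r\mapsto k(|r|)$ has total variation at most $4P$, so $\int_\R\omega\le8\delta P$. We have
$$|\phi-\bar\phi|\le2\delta P+v\omega(t),\qquad|f-\bar f|\le2|\phi-\bar\phi|+\bar\phi\,|\chi-\bar\chi| .$$
The indicators differ only on the set $I$ of points within $\delta$ of $\bar z$ or $\bar z^*$. Both $f$ and $\bar f$ vanish when $|t-\bar z|>2v$. So we may take $\underline f=\bar f-e$, where
$$e(t):=\ind{|t-\bar z|\le2v}\,\big(4\delta P+2v\omega(t)+vP\,\ind{t\in I}\big).$$

\emph{Step 3: moments.} Still let $v\ge\eps$. The threshold has density $2$, and the interval between $\bar z$ and $\bar z^*$ lies in its support. By Lemma~\ref{lem:k},
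$$\E\bar f\ge2vG(v)\ge\frac{bv}4,\qquad|\bar f|\le\bar\phi\le vP,\qquad\E\bar f^2\le4v^2\int_0^{1/2}k^2\le20v^2Pb .$$
Also $0\le e\le4vP$ and $\E e\le2(16+16+4)v\delta P=bv/8$. Since $v\le\frac12$, we obtain
$$\E\underline f\ge\frac{bv}8,\qquad|\underline f|\le\frac{5P}2,\qquad\E\underline f^2\le41v^2Pb\le21vPb .$$

\emph{Step 4: union bound.} Let $S$ be the sum of the $v_i$ over the coordinates with $v_i\ge\eps$, and let $\xi=\eps^2m$. By Bernstein's inequality \eqref{eq:bern}, with probability at least $1-e^{-\xi}$,
$$\sum_i\underline f_i(t_i)\ge\frac{bS}8-\sqrt{42PbS\xi}-\frac{5P\xi}2\ge\frac{bS}{16}-171P\xi\ge\frac{bS}{16}-43b\eps m .$$
By \eqref{eq:m} there are at most $e^{\xi/2}$ pairs of net points. So this holds for all of them with probability at least $1-e^{-\xi/2}$. If $\z,\z^*$ are within $\delta$ of $\bar\z,\bar\z^*$, then $S\ge\|\z^*-\z\|_1-2\eps m$. The claim now follows from \eqref{eq:noadv}.
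\end{proof}

\subsection{Upper bound}

\begin{lem}[Approximate stationarity]\label{lem:UB}
For every $\y$, every realization of the dithers and every $\z^*\in\Zc$, the output satisfies
$$\frac1m\langle\g(\widehat\z),\z^*-\widehat\z\rangle\le2b\sqrt{\eps D},\qquad\text{where}\quad D=\frac1m\|\z^*-\widehat\z\|_1 .$$
\end{lem}

\begin{proof}
Let $\Phi(r)=\int_0^rk$ and $\mathcal L(\z)=\sum_i\Phi(y_i(t_i-z_i))$. Then $\nabla\mathcal L=-\g$. By Lemma~\ref{lem:k}, $\g$ is $\Lambda$-Lipschitz and $0\le\mathcal L\le2m$ on $\Zc$. Write $\boldsymbol\Delta_j=\z^{j+1}-\z^j$. The optimality condition for the projection is
\begin{equation}\label{eq:VI}
\langle\g(\z^j)/\Lambda-\boldsymbol\Delta_j,\ \z-\z^{j+1}\rangle\le0\qquad\text{for all }\z\in\Zc .
\end{equation}
Taking $\z=\z^j$ gives $\langle\g(\z^j),\boldsymbol\Delta_j\rangle\ge\Lambda\|\boldsymbol\Delta_j\|_2^2$. Hence $\mathcal L(\z^{j+1})\le\mathcal L(\z^j)-\frac\Lambda2\|\boldsymbol\Delta_j\|_2^2$. Summing over $j$ shows that the selected index has $\|\boldsymbol\Delta_j\|_2^2\le4m/(\Lambda N)$.

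Let $\ub=\z^*-\z^{j+1}$. Its entries are at most $\frac12$ in absolute value, so $\|\ub\|_2^2\le mD/2$. By \eqref{eq:VI} with $\z=\z^*$ and the Lipschitz property,
$$\frac1m\langle\g(\z^{j+1}),\ub\rangle\le\frac{2\Lambda}m\|\boldsymbol\Delta_j\|_2\|\ub\|_2\le\sqrt{\frac{8\Lambda D}{N}}\le2b\sqrt{\eps D},$$
where the last step uses \eqref{eq:par}.
\end{proof}

The G-Lasso need not be solved exactly. Since $\Lambda N\le\eps^{-5}$, replacing the right side of \eqref{eq:VI} by $\eps^5m$ changes the constant in the lemma and adds at most $b\eps$ to its bound.

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

Here $\A=\mathbf I_m$ and $T=1$. The thresholds $t_i=-\tau_i$ are uniform on $[-1,1]$, and the unflipped bits are $\sign(x_{0,i}-t_i)$. We ignore ties, which have probability zero. The fraction $\beta$ is fixed and small, and ``with high probability'' means with probability tending to one as $m\to\infty$, uniformly over the decoders.

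\subsection{Hiding a point}

All three instances have the following form. Let
$$\Bc:=\{\w\in\R^m:\ \|\w\|_\infty\le\tfrac12,\ \|\w\|_2\le m^{1/3}\}.$$
Given a deterministic compact convex set $\Pc\subset[-\frac12,\frac12]^m$ and a random vector $\ub\in[-\frac12,\frac12]^m$, put
$$\Kc_0:=\Pc+\Bc,\qquad\Kc:=\Pc+\operatorname{conv}(\Bc\cup\{\ub\})\supset\Kc_0 .$$
Then $\Kc$ satisfies Assumption~\ref{ass}. On a query $F$, the solver returns the least-norm minimizer of $F$ over $\Kc_0$ if that point also minimizes $F$ over $\Kc$. Otherwise it returns the least-norm minimizer over $\Kc$.

A vector in $\Bc$ has at most $m^{2/3}\delta^{-2}$ entries larger than $\delta$ in absolute value, and $\Kc\subset\Pc+\Bc+[0,1]\ub$. Counting supports and rounded values gives, for $\delta\le1$,
\begin{equation}\label{eq:ent}
\Hc(\delta)\le\dim(\Pc)\log(C/\delta)+Cm^{2/3}\delta^{-2}\log(Cm/\delta).
\end{equation}
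For $\delta\ge\beta^2$ and large $m$, the second term is at most $m^{3/4}$.

\begin{lem}[Uncorrelated points stay hidden]\label{lem:hide}
Let $\Vc$ be a $\sigma$-field with respect to which the decoder's input and coins are measurable. Suppose that the coordinates are partitioned into blocks of size $\ell$. Suppose that, conditionally on $\Vc$, the vector $\ub$ has mean zero and its blocks are independent. Then a decoder with at most $Q$ queries outputs a certain $\Vc$-measurable vector, except with probability $Q\exp(-2m^{2/3}/\ell)$.
\end{lem}

\begin{proof}
Run the decoder with every query answered by the least-norm minimizer over $\Kc_0$. This run is $\Vc$-measurable. It coincides with the actual run if each of its answers is also a minimizer over $\Kc$.

Consider one of its queries $F$, with answer $\x$. Write $h_{\mathcal S}$ for the support function of a set $\mathcal S$. By optimality, there is a $\Vc$-measurable $\p$ with $-\p\in\partial F(\x)$ and $\langle\p,\x\rangle=h_{\Kc_0}(\p)$. If $\langle\p,\ub\rangle\le h_\Bc(\p)$, then $h_\Kc(\p)=h_{\Kc_0}(\p)$, and so $\x$ minimizes $F$ over $\Kc$.

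The support function of the intersection $\Bc$ is an infimal convolution. Thus we can split $\p=\p'+\p''$, as in \cite{MS}, with
$$h_\Bc(\p)=\tfrac12\|\p'\|_1+m^{1/3}\|\p''\|_2 .$$
Always $\langle\p',\ub\rangle\le\frac12\|\p'\|_1$. Given $\Vc$, the quantity $\langle\p'',\ub\rangle$ is a sum of independent centered terms, one for each block $W$, bounded by $\frac12\sqrt\ell\,\|\p''_W\|_2$. By Hoeffding's inequality \eqref{eq:hoef}, it exceeds $m^{1/3}\|\p''\|_2$ with probability at most $\exp(-2m^{2/3}/\ell)$. A union bound over the queries finishes the proof.
\end{proof}

For $Q\le e^{\sqrt m}$ and fixed $\ell$, the exceptional probability tends to zero. In each case below we therefore check the hypothesis of the lemma, count the flips, and bound the error of an arbitrary $\Vc$-measurable $\xh$. We always include the decoder's coins in $\Vc$.

\subsection{Proof of Theorem \ref{thm:lower}(a)}

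Take $\Pc=\{0\}$, $\ell=1$ and $\x_0=\ub$. Let $\Vc$ be generated by the thresholds and the bits. The entropy bound follows from \eqref{eq:ent}.

\emph{The signal.} In this subsection let $J=\lfloor\sigma(\beta)\rfloor-2\ge1$ and $\theta=\beta/(2(J+1))$. For $0\le j\le J$ define
$$r_j:=\tfrac12\,2^{-j(j+1)/2},\qquad\mu_0:=\theta,\qquad\mu_j:=2^{j-1}\theta\ \ (j\ge1),\qquad p_j:=\mu_j/r_j .$$
For $j\ge1$ we have
\begin{equation}\label{eq:scales}
\mu_j=\sum_{l<j}\mu_l,\qquad\frac{r_j}{r_{j-1}}=2^{-j},\qquad\frac{p_{j-1}}{p_j}\le2^{-j},\qquad\sum_{l<j}p_l\le2p_{j-1}.
\end{equation}
Since $J(J+3)\le\sigma(\beta)^2$, we have $p_J=\theta\,2^{J(J+3)/2}\le\theta/\beta\le\frac12$. Hence $\sum_jp_j\le1$. Let the $u_i$ be iid and symmetric, with $\Pro(|u_i|=r_j)=p_j$ and the remaining mass at $0$.

\emph{The flips.} Consider one coordinate $(u,t,y)$, and put $r_{J+1}=0$. If $|t|>r_0$, the unflipped bit is $-\sign(t)$ and we keep it. Otherwise $r_{j+1}<|t|<r_j$ for some $j\le J$. The unflipped bit is then $\sign(u)$ if $|u|\ge r_j$, and $-\sign(t)$ if $|u|<r_j$. The adversary acts as follows.
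\begin{itemize}
\item If $j=0$, it reports $-\sign(t)$.
\item If $j\ge1$, it flips the bit exactly when $|u|>r_j$.
\end{itemize}
For $|t|>r_1$ the reported bit does not depend on $u$. For $j\ge1$, symmetry and \eqref{eq:scales} give
$$\E[uy\mid t]=\mu_j-\sum_{l<j}\mu_l=0 .$$
Since also $\E[u\mid t]=0$ and $y$ takes two values, $\E[u\mid t,y]=0$. The coordinates are independent, so Lemma~\ref{lem:hide} applies.

A flip with $j=0$ has probability at most $r_0p_0=\theta$. A flip with a given $j\ge1$ has probability at most
$$r_j\cdot2p_{j-1}=2^{1-j}\mu_{j-1}\le\theta .$$
The total is at most $(J+1)\theta=\beta/2$. So at most $\beta m$ bits are flipped with high probability.

\emph{The error.} If $|t_i|>\frac12$, then $u_i$ keeps its original law given $\Vc$. At least one of the values $\pm r_J$ is at distance at least $r_J$ from $\widehat x_i$. So $|\widehat x_i-u_i|\ge r_J$ with conditional probability at least $p_J/2$, independently over such $i$. About half of all indices are of this kind. With high probability, at least $p_Jm/5$ coordinates therefore have error at least $r_J$, and
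$$d(\xh,\x_0)\ge\frac{p_Jr_J}{10}=\frac{\beta\,2^J}{40(J+1)}\ge\frac{\Gamma(\beta)}{320}.\eqno\square$$

\subsection{Proof of Theorem \ref{thm:lower}(b)}

Let $M$ be the smallest integer with $\ell:=\lfloor M^2/8\rfloor\ge3/\beta$, and let $r=1/(2M)$. Then $r\asymp\sqrt\beta$. Take $m$ to be a multiple of $\ell$, and split the coordinates into blocks of size $\ell$. Let $\Pc$ consist of the vectors in $[-\frac12,\frac12]^m$ that are constant on each block. Since $\dim(\Pc)\le\beta m/3$, the entropy bound follows from \eqref{eq:ent}. The blocks are generated independently, and we describe one of them.

\emph{The signal.} Choose a uniformly random index $I$ in the block and independent uniform signs $\varsigma_i$. Put $u_I=\varsigma_I/2$, and $u_i=r\varsigma_i$ for $i\ne I$. This defines $\Kc$, independently of the thresholds.

Divide $[-\frac12,\frac12]$ into $M$ cells of length $2r$. If $|t_I|<\frac12$, let $w$ be the midpoint of the cell containing $t_I$. Otherwise let $w$ be the midpoint of a uniformly random cell. Set $x_{0,i}=w+u_i$ on the block. Then $\x_0\in\Kc$. Let $\Vc$ be generated by the thresholds, the bits and the values $w$ of all blocks.

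Call $i$ \emph{near} if $|t_i-w|<r$, and \emph{outer} if $|t_i|>\frac12$. Let $N_1$ and $N_2$ count these indices. Given the thresholds and $I=i$, the observed $w$ has likelihood $1$ if $i$ is near, $1/M$ if $i$ is outer, and $0$ otherwise. So, given the thresholds and $w$, each near index equals $I$ with probability
$$\pi:=\frac{1}{N_1+N_2/M}.$$
Call the block \emph{good} if $\pi\ge1/M=2r$. This depends only on the thresholds and $w$.

\emph{The flips.} In a block that is not good, report $\sign(w-t_i)$ for all $i$. In a good block, do so for the indices that are not near; this is the unflipped bit unless $i=I$. For a near index, the unflipped bit is $\varsigma_i$. Report it if $i\ne I$, and report $\zeta\varsigma_I$ if $i=I$. Here $\zeta$ is a random sign, drawn independently of $I$ and the $\varsigma_i$ given the thresholds and $w$, with
$$\E\zeta=-2r(1-\pi)/\pi\in[-1,0].$$

Given the thresholds, $w$, $I$ and $\zeta$, the near bits of a good block are iid uniform signs. They therefore carry no information about $(I,\zeta)$. For a near index of a good block it follows that
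$$\E[u_i\mid\Vc]=y_i\Big((1-\pi)r+\frac\pi2\,\E\zeta\Big)=0 .$$
For every other index, $\varsigma_i$ remains uniform given $\Vc$ and $I$, so $\E[u_i\mid\Vc]=0$ as well. Thus Lemma~\ref{lem:hide} applies.

A good block has at most one flip. Since $N_2/M\le M/8$, a block that is not good has a cell containing more than $7M/8$ thresholds. The count in each cell is binomial with mean at most $M/16$. By the Chernoff bound, this event has probability at most $Me^{-cM}$. For small $\beta$, the expected number of flips per block is at most $1+\ell Me^{-cM}\le2$. So at most $3m/\ell\le\beta m$ bits are flipped with high probability.

\emph{The error.} Given $\Vc$ and the indices $I$ of all blocks, the signs $\varsigma_i$ of the outer indices are independent and uniform, and $|u_i|\ge r$. Each outer index thus has $|\widehat x_i-x_{0,i}|\ge r$ with probability at least $\frac12$. About half of all indices are outer. Hence $d(\xh,\x_0)\ge r/10\ge c\sqrt\beta$ with high probability. \hfill$\square$

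\subsection{Proof of Theorem \ref{thm:lower}(c)}

Take $\Pc=\{0\}$, $\ell=1$ and $\x_0=\ub$, and let $\Vc$ be generated by the bits alone. Put $p=\beta/2$ and $r=\sqrt{p/(2(1-p))}$. Let the $u_i$ be iid and symmetric, with $|u_i|=\frac12$ with probability $p$ and $|u_i|=r$ otherwise. The adversary reports $-\sign(u_i)$ when $|u_i|=\frac12$ and leaves the other bits alone. With high probability it flips at most $\beta m$ bits.

An unflipped bit has conditional mean $u_i$ given $u_i$. Hence $\E[u_iy_i]=(1-p)r^2-p/2=0$. So $\E[u_i\mid y_i]=0$, and Lemma~\ref{lem:hide} applies. Given $y_i$, each of the values $u_i=\pm r$ has probability at least $(1-p)(1-r)/2\ge\frac14$. Therefore $d(\xh,\x_0)\ge r/10\ge c\sqrt\beta$ with high probability. \hfill$\square$

\section{Auxiliary Facts}\label{app:aux}

We use two classical inequalities for independent random variables $X_i$; see \cite[Ch.~2]{BLM}. If $|X_i|\le M$ and $\sum_i\E X_i^2\le V$, then Bernstein's inequality gives, for $\xi>0$ and either choice of sign,
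\begin{equation}\label{eq:bern}
\Pro\Big(\pm\sum_i(X_i-\E X_i)>\sqrt{2V\xi}+M\xi\Big)\le e^{-\xi}.
\end{equation}
If $\E X_i=0$ and $|X_i|\le c_i$, then Hoeffding's inequality gives, for $\lambda>0$,
\begin{equation}\label{eq:hoef}
\Pro\Big(\sum_iX_i>\lambda\Big)\le\exp\Big(-\frac{\lambda^2}{2\sum_ic_i^2}\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:ham}]
Rescale so that $T=1$, and take an $\eps$-net of $\A\Kc$ in the $\ell_\infty$-norm, of size $e^{\Hc(\eps)}$. For a pair of net points, consider the interval between their $i$th coordinates. Let $I_i^-$ be the open interval obtained by shrinking it by $\eps$ at each end, and $I_i^+$ the closed interval obtained by enlarging it in the same way. Let $N^\pm$ count the indices with $-\tau_i\in I_i^\pm$.

If $\A\x$ and $\A\x'$ are within $\eps$ of the two net points, then
$$N^-\le m\Ham(\q(\x),\q(\x'))\le N^+,\qquad\E N^-\ge m\big(d(\x,\x')-2\eps\big),\qquad\E N^+\le m\big(d(\x,\x')+2\eps\big).$$
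By \eqref{eq:bern} with $\xi=\eps m$, we have $N^-\ge\frac12\E N^--2\eps m$ and $N^+\le2\E N^++2\eps m$, except with probability $2e^{-\eps m}$. There are at most $e^{\eps m/2}$ pairs, so a union bound proves the first claim. For the second, a minimizer satisfies $\Ham(\q(\xh),\q(\x_0))\le2\beta$ by the triangle inequality.
\end{proof}

\end{document}
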